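\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{All Segre Invariants of General Stable Sheaves on Abelian Surfaces of Picard Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

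\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex abelian surface of Picard rank 1. For every Mukai vector $v$ of a $\mu$-stable sheaf of rank $r\geq 2$, and every $0<k<r$, we determine the largest degree of a rank $k$ subsheaf of the general sheaf in $M_X(v)$. The answer is given by an explicit shortest path problem in the Mukai lattice. It is the analogue on $X$ of Hirschowitz's theorem for bundles on curves, and it requires no lower bound on the discriminant.
\end{abstract}

\section{Introduction}

The Segre invariants of a stable sheaf record how close its subsheaves of each rank come to destabilizing it.

\begin{defn}
For a torsion-free sheaf $E$ of rank $r$ on a polarized surface $(X,H)$, and $0\le k\le r$, put
\[
s_k(E)=\min\{(kc_1(E)-rc_1(F)).H \;|\; F\subset E,\ \rk F=k\}.
\]
\end{defn}

On a curve, Hirschowitz \cite{Hi} computed all of these numbers for the general stable bundle (see also \cite{RT}). On surfaces, the exact computations we know of concern rank 1 subsheaves. Rank 2 bundles on $\mathbb P^2$ and on Hirzebruch surfaces are treated in \cite{RTZ} and \cite{RV}. Goller and Lin \cite{GL} treat $s_1$ on $\mathbb P^2$ in all ranks, and deduce a bound for the other $s_k$. Chien \cite{Ch} computes the general value of $s_1$ on abelian surfaces of Picard rank 1, from the codimension of the first Brill-Noether locus.

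In this paper we compute every $s_k$ on these abelian surfaces. The new difficulty is that a maximal subsheaf and its quotient need not be stable, so no single expected dimension decides the question.

Throughout, $X$ is a complex abelian surface with $\mathrm{NS}(X)=\mathbb ZH$ and $H$ ample. A Mukai vector $x$ is \emph{positive} if its rank $r_x$ is positive and $x^2\geq0$.

\begin{defn}\label{chain}
Fix a positive vector $v$ of rank $r$, and set $s(x)=(r_xc_1(v)-rc_1(x)).H$.
\begin{enumerate}
\item A \emph{splitting} is a vector $w$ with $s(w)>0$ such that $w$ and $v-w$ are positive and $\pr{w,v-w}\le1$.
\item A \emph{step} is a vector $x=\pm y$ with $s(x)>0$, where $y$ is positive and
\[
\text{either}\quad \pr{y,v}\le 0,\qquad\text{or}\quad y^2=0\ \text{ and }\ \pr{y,v}=1.
\]
\item A \emph{chain} is a sequence $w_0,\dots,w_n$, with $n\ge0$, such that $w_0$ is $0$, $v$ or a splitting, and for $j\geq 1$ the difference $w_j-w_{j-1}$ is a step and $0<r_{w_j}<r$.
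\end{enumerate}
\end{defn}

\begin{theorem}[Theorems \ref{lower}, \ref{steps} and \ref{splittings}]\label{main}
Let $v$ be the Mukai vector of a $\mu$-stable sheaf of rank $r\geq2$ on $X$. For the general $E\in M_X(v)$ and every $0<k<r$,
\[
s_k(E)=\min\{s(w)\;|\; w\text{ has rank $k$ and is the last term of a chain}\}.
\]
\end{theorem}

\begin{remark}
Since $s$ is additive, only the cheapest step and the cheapest splitting of each rank matter. For a given rank and degree, their existence is a finite check. The formula is therefore a shortest path problem on the vertices $0,\dots,r$. By semicontinuity, it also gives the optimal upper bound for $s_k$ on all stable sheaves with Mukai vector $v$. The case $v^2=0$, that of simple semi-homogeneous bundles, is included.
\end{remark}

For fixed $r$, the formula simplifies for all but finitely many values of $v^2$.

\begin{corollary}\label{closed}
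Let $m=\min(k,r-k)$ and suppose $v^2\geq 3m^2r^2$. Then the general value of $s_k$ is the least positive value of $s(w)$, where $w$ has rank $k$, both $w$ and $v-w$ are positive, and
\[
\dim M_X(w)+\dim M_X(v-w)\geq\dim M_X(v).
\]
\end{corollary}

\begin{example}
Let $H^2=2$ and $v=(16,9H,5)$. The vectors $(4,2H,1)$ and $(1,0,0)$ are steps, and their sum has $s=26$. Since $s_5$ is positive and congruent to $26$ modulo $32$, we get $s_5=26$. There is no $w=(5,2H,\chi)$ with both $w$ and $v-w$ positive, so Corollary \ref{closed} needs a hypothesis on $v^2$.
\end{example}

\subsection*{Strategy}
To show that every saturated subsheaf of a generic $E$ ends a chain, we group the stable factors of the subsheaf and of the quotient into blocks. If each has one block, Mukai's symplectic form gives the required inequality. Otherwise Bridgeland stability shows that an outer block is a sum of steps, and we remove it.

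To realize a step, we show that a suitable tensor product is generated, in a weak sense, by $\Pic^0(X)$. To realize a splitting $w$, we use a Chern class computation to find a nonzero map $F\to E$ with $F$ generic in $M_X(w)$. We then show that either its kernel can be added back to its image, or $w$ can be treated like a step.

The use of two-forms goes back to Mumford \cite{Mum} and Mukai \cite{Mu84}. Extensions with $\pr{w,v-w}=1$ also appear in Chen's description of the Voisin map \cite{HC}. The recursive shape of the answer was suggested by Schofield's theory of general quiver representations \cite{Sc}. As in \cite{Ch} and \cite{CNY}, we rely on the wall-crossing results of Minamide, Yanagida and Yoshioka.

\subsection*{Organization}
Section \ref{prelim} collects the background. Section \ref{seclower} proves the lower bound for $s_k$. Sections \ref{secsteps} and \ref{secsplit} realize steps and splittings by subsheaves. Section \ref{secend} deduces Theorem \ref{main} and Corollary \ref{closed}.

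\section{Preliminaries}\label{prelim}

\subsection{Mukai lattice}
We write $v(E)=\ch(E)$. The Mukai pairing
\[
\pr{(r,\xi,\chi),(r',\xi',\chi')}=\xi.\xi'-r\chi'-r'\chi
\]
is even of signature $(2,1)$, and $\pr{v(E),v(F)}=-\chi(E,F)$. Put $\deg x=c_1(x).H/\sqrt{H^2}$. For $r_x\ne0$ put $\mu_x=\deg x/r_x$ and $\rho_x^2=x^2/r_x^2$. Then
\begin{equation}\label{pairing}
\pr{x,y}=\tfrac12r_xr_y\big(\rho_x^2+\rho_y^2-(\mu_x-\mu_y)^2\big).
\end{equation}
The \emph{interval} of a positive vector $x$ is $[\mu_x-\rho_x,\mu_x+\rho_x]$, where $\rho_x\ge0$. For $c$ positive and isotropic, $\pr{c,x}$ is positive, zero or negative according as $\mu_c$ is inside this interval, an endpoint of it, or outside it.

For positive vectors, write $x\preceq y$ if $\mu_x\le\mu_y$ and $\pr{x,y}\le0$. This means $\mu_y-\mu_x\ge(\rho_x^2+\rho_y^2)^{1/2}$, so the relation is transitive. If the intervals of $x$ and $y$ are nested, then \eqref{pairing} gives $\pr{x,y}\geq\sqrt{x^2y^2}$. Hence
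\begin{equation}\label{nested}
x^2,y^2>0,\ \ \mu_x<\mu_y,\ \ \pr{x,y}\le1\quad\Longrightarrow\quad \mu_x-\rho_x<\mu_y-\rho_y,\ \ \mu_x+\rho_x<\mu_y+\rho_y .
\end{equation}

\subsection{Moduli of sheaves}
Let $M(x)=M_X(x)$ be the Gieseker moduli space. For positive $x$, let $\delta(x)=1$ if $x^2>0$, and let $\delta(x)$ be the divisibility of $x$ if $x^2=0$.

\begin{theorem}[\cite{Mu78}, \cite{Yo}, \cite{KY}; see \cite{CNY}, Section 2]
For positive $x$, the space $M(x)$ is irreducible of dimension $d(x)=x^2+2\delta(x)$, and contains stable sheaves if $\delta(x)=1$. Its general member is a $\mu$-stable bundle, except when $\delta(x)>1$, when $r_x=1$ and $x^2>0$, or when $x=(r_x,0,-1)e^{jH}$. The stable sheaves with $x^2=0$ are the simple semi-homogeneous bundles.
\end{theorem}

We call $x$ \emph{regular} if it is not one of these exceptions. The vectors in Theorem \ref{main} are the regular vectors of rank at least 2.

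Fix a countable algebraically closed field $k_0\subset\CC$ over which $(X,H)$ is defined. A point of a moduli space, or of a product of moduli spaces, is \emph{generic} if it lies on no proper closed subset defined over $k_0$. The functions $s_k$ are lower semicontinuous, and they take their general value at every generic point.

If $E$ is a generic bundle, so is $E^\vee$, and $s_k(E)=s_{r-k}(E^\vee)$. Thus each statement below has a dual, in which the signs of all slopes are reversed.

\subsection{Bridgeland stability}
For $\beta\in\mathbb R$ and $t>0$, let $\sigma_{\beta,t}$ be the stability condition of \cite{Br}. Its heart $\Coh^\beta$ is the tilt of $\Coh(X)$ at slope $\beta$. We normalize its central charge so that, for $r_x\neq0$,
\begin{equation}\label{charge}
Z(x)=\frac{r_x}{2t}\big(\rho_x^2+\zeta_x^2\big),\qquad \zeta_x=t+\sqrt{-1}\,(\mu_x-\beta).
\end{equation}
We write $\phi$ for the phase. Stable objects have $x^2\geq0$. With the linear form $f(x)=\frac{r_x}{2t}(|\zeta_x|^2-\rho_x^2)$, we have
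\begin{equation}\label{euclid}
\pr{x,y}=\Re\big(Z(x)\overline{Z(y)}\big)-f(x)f(y).
\end{equation}
So $Z$ is the orthogonal projection to the positive definite plane $P_\sigma=\ker f$, and every such plane arises exactly once. A positive $x$ with $x^2>0$ lies in $P_\sigma$ exactly when $(\beta,t)$ lies on the semicircle $\Gamma_x$ over its interval. In that case $Z(x)=r_x\zeta_x$ has phase in $(-\frac12,\frac12)$.

\subsection{Semi-homogeneous presentations}
Let $v$ be regular with $v^2=2n>0$. An \emph{edge} of $v$ is a pair $(a,b)$ of positive isotropic vectors with $\pr{a,b}=-1$ and $\mu_a<\mu_b$, such that $\pm v$ equals $b-na$ or $nb-a$. It is a \emph{left} edge if the sign is $+$, and then $\mu_b<\mu_v$. Otherwise it is a \emph{right} edge. Its \emph{disc} is the closed half-disc over $[\mu_a,\mu_b]$ in the $(\beta,t)$-plane. Isotropic vectors have no edges.

The semicircles bounding these discs are the totally semistable walls of $v$ (\cite{MYY}, Theorem 5.3.5). The resulting behavior of the general sheaf is as follows.

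\begin{theorem}[\cite{YY1}, \cite{YY2}, \cite{MYY}]\label{walls}
Let $v$ be regular and $E\in M(v)$ generic.
\begin{enumerate}
\item $E$ is $\sigma_{\beta,t}$-stable if and only if $(\beta,t)$ lies in the disc of no edge.
\item If there are left edges, their discs are nested and there is a largest one, given by $(a,b)$ say. There is then an exact sequence
\[
0\to A\to B\to E\to0
\]
with $A$ and $B$ semi-homogeneous, of slopes $\mu_a$ and $\mu_b$. Inside this disc, $B\to E\to A[1]$ is the Harder-Narasimhan filtration of $E$. On its boundary, $B$ and $A[1]$ are semistable of the same phase.
\end{enumerate}
The dual of (2) holds for right edges.
\end{theorem}

In the situation of (2), put $\beta^-_v=\mu_b$. If $v$ is regular with no left edge, put $\beta_v^-=\mu_v-\rho_v$. If $v$ is positive but not regular, put $\beta_v^-=\mu_v$. Define $\beta_v^+$ dually. Since $\pr{b,v}>0$ in the first case, we always have
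\[
\mu_v-\rho_v\le\beta_v^-\le\mu_v\le\beta_v^+\le\mu_v+\rho_v .
\]

\begin{lemma}\label{isotropic}
Let $v$ be regular, and let $c$ be positive and isotropic with $\mu_c\le\mu_v$. If $\pr{c,v}\le1$, then $\mu_c\le\beta_v^-$. If $\pr{c,v}=-1$ and $v^2=2n>0$, then $(c,v+nc)$ is a left edge.
\end{lemma}
\begin{proof}
The second claim is immediate, and so is the first when $\pr{c,v}\le0$. If $\pr{c,v}=1$, then $v^2=2n>0$ and $a=nc-v$ is isotropic with $\pr{a,c}=-1$. So $a$ is positive or equals $(0,0,1)$, and regularity excludes the latter. Hence $(a,c)$ is a left edge.
\end{proof}

\subsection{Mukai's two-form}
A perfect complex $\mathcal E$ on $S\times X$, with $S$ smooth, defines a two-form on $S$, namely the component of $\ch_2(\mathcal E)$ in $H^0(\Omega^2_S)\otimes H^2(\mathcal O_X)$. This form is additive in exact triangles. Up to a nonzero constant, its value at $z\in S$ is the pullback of the Serre pairing on $\Ext^1(\mathcal E_z,\mathcal E_z)$ by the Kodaira-Spencer map (\cite{Mu84}; \cite{HL}, Chapter 10).

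\begin{lemma}\label{form}
Let $(E_i)$ be a generic point of $\prod M(v_i)$, with each $v_i$ regular. Suppose an iterated extension of the $E_i$ is also an iterated extension, in $\mathrm D^b(X)$, of $\mu$-stable or Bridgeland stable objects with Mukai vectors $x_j$. Then
\[
\sum(x_j^2+2)\geq\sum(v_i^2+2).
\]
\end{lemma}
\begin{proof}
Spread all the objects and triangles out over a smooth $k_0$-variety. It dominates $\prod M(v_i)$, so the two-form of the extension has generic rank $\sum(v_i^2+2)$. The same form is a sum of forms of ranks at most $x_j^2+2$.
\end{proof}

Let $F$ be torsion-free. Choose a filtration whose factors are torsion-free and $\mu$-stable, with non-increasing slopes. Whenever two adjacent factors have vectors $x,y$ with $\pr{x,y}>0$ or $\mu_x=\mu_y$, we may \emph{merge} them, by deleting the term between them. Then $x+y$ is positive and
\[
d(x+y)\geq d(x)+d(y).
\]
Indeed, either $\pr{x,y}\geq\delta(x)\delta(y)\ge\delta(x)+\delta(y)-1$, or $x$ and $y$ are proportional and isotropic.

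When no merge is possible, we call the factors \emph{blocks}. They may depend on the choices made. Their vectors satisfy $x_1\succeq x_2\succeq\cdots$ and have strictly decreasing slopes. Also, $\mu_{\min}$ of each block is at least $\mu_{\max}$ of the next. The first block is a subsheaf of $F$ and the last is a quotient. A block with isotropic vector is $\mu$-semistable.

\begin{lemma}\label{twoblocks}
Let $v$ be regular, $E\in M(v)$ generic, and $0\to F\to E\to G\to0$ exact. Suppose $F$ and $G$ each consist of one block, with vectors $w$ and $u$. Then $d(w)+d(u)\geq d(v)$, and one of the following holds:
\begin{enumerate}
\item $\pr{w,u}\le0$;
\item $w$ or $u$ is a multiple of a positive isotropic $c$ with $\pr{c,v}=1$;
\item $w^2,u^2>0$ and $\pr{w,u}=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality follows from Lemma \ref{form}, and it says $\pr{w,u}\le\delta(w)+\delta(u)-1$. The left side is divisible by $\delta(w)\delta(u)$. If it is positive, it therefore equals $\delta(w)\delta(u)$, and one of the two factors is 1.
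\end{proof}

\section{Proof of the Lower Bound}\label{seclower}

In Sections \ref{seclower} and \ref{secsteps}, $v$ is regular of rank $r$ and $E\in M(v)$ is generic.

\begin{defn}
A positive vector $y$ is \emph{free} (for $v$) if $y\preceq v$ or $\beta_y^+\le\beta_v^-$.
\end{defn}

A free vector has $\mu_y\le\beta_v^-$. Steps of positive rank are free, by Lemma \ref{isotropic}.

\begin{lemma}\label{key}
Let $y$ be positive. Let $I$ be a torsion-free sheaf with $\mu_{\min}(I)\geq\mu_y$ and $\mu(I)>\mu_y$, and let $I\to E$ be a map whose kernel is zero or has $\mu_{\max}\le\mu_y$. Suppose $\pr{y,v(I)}\le0$.
\begin{enumerate}
\item Either $y\preceq v$, or $v$ has a largest left edge $(a,b)$, and it satisfies $\mu_a<\mu_y<\mu_b$ and $y\preceq b$. In particular, $y$ is free.
\item If $r_y<r$, then $y$ is a sum of steps of positive rank.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\mu$-semistable sheaf of slope $\mu_y$ pairs nonnegatively with $y$. So we may replace $I$ by its part with slopes $>\mu_y$. Then $\mu_y<\mu_v$, and $I$ is a subobject of $E$ in $\Coh^{\mu_y}$. If $\pr{y,v}\le0$ we are done, so assume $\pr{y,v}>0$.

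On the ray $\beta=\mu_y$, the function $\Im Z$ does not depend on $t$, and $t\Re Z(x)\to\pr{y,x}/r_y$ as $t\to\rho_y$. Hence $I$ destabilizes $E$ for all $t$ slightly larger than $\rho_y$. By Theorem \ref{walls}, these points lie inside the disc of $(a,b)$, and $\phi(B)\geq\phi(I)$ there. In the limit we get $\pr{y,b}\le0$. This proves (1). Since $\pr{y,v}>0$, it also gives $\pr{y,a}<0$.

The lattice spanned by $a$ and $b$ is unimodular. Its orthogonal complement is generated by a positive vector $g$ with interval $[\mu_a,\mu_b]$. So
\[
y=-\pr{y,a}\,b-\pr{y,b}\,a+jg,\qquad j\in\mathbb Z,
\]
and $j\geq0$ because $\pr{y,g}\geq0$ by \eqref{pairing}. Thus $r_b\le r_y<r$, which rules out $v=b-na$. Therefore $v=nb-a$. The vectors $b$, $a$, $g$ then pair with $v$ to $1$, $-n$, $0$, so all three are steps.
\end{proof}

\begin{remark}\label{dualkey}
Suppose instead that $Q$ is a torsion-free quotient of $E$ with $\mu_{\max}(Q)\le\mu_y$, $\mu(Q)<\mu_y$ and $\pr{y,v(Q)}\le0$. Passing to $Q^{\vee\vee}$ can only lower this pairing, so the lemma applies to $y^\vee$ and $Q^\vee\subset E^\vee$. Thus either $v\preceq y$, or $c\preceq y$ for a positive isotropic $c$ with $\mu_c=\beta_v^+<\mu_y$. In both cases $\mu_y\geq\beta_v^+$. If $r_y<r$, then $-y$ is a sum of steps of negative rank.
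\end{remark}

\begin{theorem}\label{lower}
If $F\subset E$ is saturated and $0<\rk F<r$, then $v(F)$ is the last term of a chain.
\end{theorem}
\begin{proof}
We induct on the positive integer $s(v(F))$. If $F$ and $G=E/F$ each have one block, apply Lemma \ref{twoblocks}. Either $v(F)$ is a splitting, or it is reached from $0$ or $v$ by repeating a step $\pm c$.

Suppose $F$ has several blocks. Let $I$ be the first block and $y$ the vector of the last. By Lemma \ref{key}, $y$ is a sum of steps of positive rank. The kernel of the map from $F$ to its last block is saturated in $E$ and has smaller $s$. Its chain extends to one ending at $v(F)$.

If $G$ has several blocks, let $y$ be the vector of the first, and apply Remark \ref{dualkey} to the last. Then use the induction hypothesis for the preimage in $E$ of the first block.
\end{proof}

\section{Realizing Steps}\label{secsteps}

\subsection{Weak generation}
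Call a bundle $V$ \emph{weakly generated} if every bundle $W$ that receives a nonzero map from $V$ has $H^0(W\otimes P)\neq0$ for some $P\in\Pic^0(X)$. This property passes to extensions, and to targets of generically surjective maps. It also passes to tensor products: a nonzero map $V\to V'^\vee\otimes W$ yields a nonzero map $V'\to W\otimes P$.

For bundles $K$ and $K'$, write $K\lhd K'$ if $K^\vee\otimes K'$ is weakly generated. This relation is transitive, and it persists when $K$ is replaced by a nonzero saturated subsheaf.

The next lemma is a form of a known generation property in generic vanishing theory (compare \cite{Ha}, \cite{Pa}).

\begin{lemma}\label{GV}
If $H^2(V\otimes P)=0$ for all $P\in\Pic^0(X)$, and $H^1(V\otimes P)=0$ for some $P$, then $V$ is weakly generated.
\end{lemma}
\begin{proof}
Let $\Phi$ be the Fourier-Mukai equivalence given by the Poincar\'e bundle. By Serre duality and base change, $\Phi(V^\vee)$ is represented by a generically injective map of bundles in degrees 1 and 2. So it is a sheaf in degree 2. If no $W\otimes P$ has a section, then $\Phi(W^\vee)$ lives in degrees $\le1$. Hence $\Hom(V,W)=\Hom(\Phi(W^\vee),\Phi(V^\vee))=0$.
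\end{proof}

\begin{lemma}\label{semihom}
If $C$ is semi-homogeneous and $\mu(C)\le\beta_v^-$, then $C\lhd E$.
\end{lemma}
\begin{proof}
If $v^2=0$ or $v$ has a left edge, then $E$ is a quotient of a semi-homogeneous bundle $B$ of slope $\beta_v^-$. By \cite{Mu78}, either $C^\vee\otimes B$ is an iterated extension of elements of $\Pic^0(X)$, or its twists by $\Pic^0(X)$ have no higher cohomology. So $C\lhd B$, and hence $C\lhd E$.

Otherwise, $E$ is $\sigma_{\mu(C),t}$-stable for all $t>0$, and $\chi(C,E)\geq0$. Lahoz and Rojas \cite{LR} prove that the cohomology of the general twist of $C^\vee\otimes E$ is computed by the Harder-Narasimhan filtration of $E$ on this ray as $t\to0$. When that filtration is trivial, their theorem gives $h^0=\max(\chi,0)$. As $H^2$ vanishes by slope stability, Lemma \ref{GV} applies.
\end{proof}

\begin{proposition}\label{free}
If $y$ is free, there is a bundle $K\lhd E$ with the rank and degree of $y$.
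\end{proposition}
\begin{proof}
If $y$ is not regular, there is a semi-homogeneous bundle with its rank and degree, and Lemma \ref{semihom} applies. So let $y$ be regular, and choose $K\in M(y)$ with $(K,E)$ generic.

Suppose $\beta_y^+\le\beta_v^-$. There is a semi-homogeneous $C$ with $\beta_y^+\le\mu(C)\le\beta_v^-$. This is clear unless both numbers equal $\mu_y+\rho_y=\mu_v-\rho_v$. In that case, use that two square roots of rational numbers with positive rational sum are rational. Lemma \ref{semihom} and its dual now give $K\lhd C\lhd E$.

We are left with $y\preceq v$ and $\beta_y^+>\beta_v^-$. In particular,
\begin{equation}\label{noc}
\text{no positive isotropic $c$ has $y\preceq c$ and $\mu_c\le\beta_v^-$.}
\end{equation}
Here $y^2,v^2>0$, and $\Gamma_y$ meets $\Gamma_v$ at a point $\sigma=\sigma_{\beta,t}$. At $\sigma$ we have
\[
-\tfrac12<\phi(y)\le\phi(v)-\tfrac12<0,
\]
and so $\mu_y<\beta<\mu_v$. Suppose $E$ is not $\sigma$-stable. Then Theorem \ref{walls} gives $\phi(v)\le\phi(B)<1$. Hence $y\preceq b$ by \eqref{euclid}, contradicting \eqref{noc}. So $E$ is $\sigma$-stable, and dually so is $K$.

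By Lemma \ref{GV} and Serre duality, it suffices to show $\Ext^1(E,K)=0$. Suppose $0\to K\to E'\to E\to0$ is not split, and let $x_j$ be the vectors of the $\sigma$-stable factors of $E'$. Their phases lie in $[\phi(y),\phi(v)]$, so
\[
Z(x_j)=p_jZ(v)+q_jZ(y),\qquad p_j,q_j\geq0,\qquad\textstyle\sum p_j=\sum q_j=1 .
\]
Define integers
\[
U_j=\max(\pr{x_j,v},0),\qquad W_j=\max(\pr{x_j,y},0),\qquad e_j=U_j+W_j-x_j^2 .
\]
Since $\pr{y,v}\le0$, we have $\sum U_j\le v^2$ and $\sum W_j\le y^2$. Lemma \ref{form} then gives
\begin{equation}\label{four}
\textstyle\sum(2-e_j)\geq4 .
\end{equation}
Moreover $x_j^2\le|Z(x_j)|^2\le p_jU_j+q_jW_j$. So $U_j+W_j\ge1$, and
\[
e_j\geq(1-p_j)U_j+(1-q_j)W_j\geq0.
\]

We claim that an isotropic $x_j$ has $e_j\geq2$. Otherwise, up to duality, $\pr{x_j,v}=1$ and $\pr{x_j,y}\le0$. Then $0<\phi(x_j)\le\phi(v)$, and $x_j=\pm c$ with $c$ positive.
\begin{itemize}
\item If $x_j=c$, then \eqref{charge} gives $\beta<\mu_c<\mu_v$. Lemma \ref{isotropic} contradicts \eqref{noc}.
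\item If $x_j=-c$, then $\mu_c<\beta$, and $c$ is the first vector of a left edge by Lemma \ref{isotropic}. The inequality $\phi(x_j)\le\phi(v)$ puts $\sigma$ in the disc of that edge. This contradicts the stability of $E$.
\end{itemize}

If $x_j^2\geq2$ and $e_j\le1$, then $U_j+W_j\ge2+e_j$. This forces $\max(p_j,q_j)\geq\frac23$, and $\max(p_j,q_j)=1$ if $e_j=0$. So at most two factors have $e_j\le1$, and by \eqref{four} two factors have $e_j=0$. These must have $(p_j,q_j)=(1,0)$ and $(0,1)$, and there are no other factors. The first is a stable subobject of $E'$ of phase $\phi(v)$. It has no nonzero map to $K$, so it maps isomorphically to $E$. This splits the extension, a contradiction.
\end{proof}

\subsection{Enlarging a subsheaf}
Let $D(k)$ be the largest degree of a rank $k$ subsheaf of $E$.

\begin{theorem}\label{steps}
If $y$ is free and $0\le k\le r-r_y$, then $D(k+r_y)\geq D(k)+\deg y$. Consequently, if $x$ is a step and both $k$ and $k+r_x$ lie in $[0,r]$, then
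\[
s_{k+r_x}(E)\le s_k(E)+s(x).
\]
\end{theorem}
\begin{proof}
By Proposition \ref{free}, it is enough to show that $K\lhd E$ implies $D(k+\rk K)\geq D(k)+\deg K$. We induct on $\rk K$.

Let $S\subset E$ be saturated of rank $k$ and degree $D(k)$. There is a nonzero map $K\otimes P\to(E/S)^{\vee\vee}$ for some $P\in\Pic^0(X)$. Write its kernel as $K'\otimes P$. Intersecting its image with $E/S$ changes neither rank nor degree. Taking the preimage in $E$ gives
\[
D(k+\rk K-\rk K')\geq D(k)+\deg K-\deg K' .
\]
If $K'\neq0$, then $K'\lhd E$, and the induction hypothesis finishes the proof. The last assertion follows for $r_x>0$, and by duality for $r_x<0$.
\end{proof}

\section{Realizing Splittings}\label{secsplit}

\subsection{A nonzero map between generic sheaves}

\begin{proposition}\label{chern}
Let $w$ and $v$ be positive, with $w^2>0$ and $\mu_w<\mu_v$. Suppose that $N=\pr{w,v}$ satisfies $1\le N\le\min(w^2+1,v^2/2)$. Then $\Hom(F,E)\neq0$ for some generic $F\in M(w)$ and some generic $E\in M(v)$.
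\end{proposition}

We do not claim that the pair $(F,E)$ is generic in the product.

\begin{proof}
Otherwise no component of the locus $\{\Hom(F,E)\neq0\}$ dominates both moduli spaces. So $\Hom(F,E)$ vanishes on a product of dense open sets of stable sheaves. Choose irreducible \'etale charts $S^\circ$ and $T^\circ$ of these open subsets of $M(v)$ and $M(w)$, carrying universal families. Extend the families to coherent sheaves $\mathcal E$ and $\mathcal F$ over smooth projective compactifications $S$ and $T$.

Let $W\in K(S\times T)$ be minus the pushforward of $R\mathcal Hom(\mathcal F,\mathcal E)$ along $X$. Since $\Ext^2(F,E)=0$ by stability, $W$ is a bundle of rank $N$ on $S^\circ\times T^\circ$.

The K\"unneth and Hodge decompositions give a ring homomorphism
\[
\pi:H^*(S\times T,\CC)\to H^{*,0}(S)\otimes H^{0,*}(T).
\]
By Deligne's theory, the kernel of $H^*(S)\to H^*(S^\circ)$ is spanned by Gysin images from resolutions of divisors. So it has no component of type $(j,0)$ or $(0,j)$. The same holds for $T$. Hence $\pi c_j(W)=0$ for $j>N$.

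We now compute these classes. The part of $\ch(\mathcal E)$ in $H^{j,0}(S)\otimes H^*(X)$ lies in $H^{j,0}(S)\otimes\bigoplus_pH^{p,p+j}(X)$. It vanishes for $j>2$, is Mukai's form for $j=2$, and involves at most four one-forms $\alpha_i$ on $S$ for $j=1$. The conjugate statements hold for $\mathcal F$. By Grothendieck-Riemann-Roch, $\pi\ch_j(W)=0$ for $j>2$, and
\[
\pi c(W)=\exp(\theta+\Omega),\qquad \theta=\sum_{i=1}^4\alpha_i\otimes\gamma_i,\qquad\Omega=\omega\otimes\omega'.
\]
Here $\gamma_i\in H^{0,1}(T)$, $\omega$ is Mukai's form on $S$, and $\omega'$ is a nonzero multiple of the conjugate of Mukai's form on $T$.

Evaluate all forms at a point of $S^\circ\times T^\circ$, and write $c_j$ for the value of $\pi c_j(W)$. Then $\omega$ is symplectic on a space $V$ of dimension $2n+2$, where $v^2=2n$. The form $\omega'$ is symplectic on a space of dimension $w^2+2\geq4$.

The vanishing of $c_j$ for $j>N$ is a closed $\mathrm{Sp}(V)$-invariant condition on $\theta$. There is a one-parameter subgroup that contracts the radical of the span of the $\alpha_i$ and fixes a complement of the radical. Passing to the limit, we may assume that the $\alpha_i$ lie in a nondegenerate 4-dimensional subspace of $V^*$. Write $\omega=\omega_1+\omega_2$ accordingly, where $\omega_2$ has rank $2n-2$. Terms of $c_j$ involving different powers of $\omega_2$ cannot cancel. There are three cases.
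\begin{enumerate}
\item If $n\geq3$, let $2j$ be the least even number larger than $N$. Then $2j\le2n-2$ and $2j\le w^2+2$. So $c_{2j}$ contains the nonzero term $\omega_2^j\otimes\omega'^j/j!$.
\item If $n=2$, then $c_3=c_4=0$. The term $\theta\,(\omega_2\otimes\omega')$ of $c_3$ shows that $\theta=0$. But then $c_4=\Omega^2/2\neq0$.
\item If $n=1$, then $c_2=c_3=0$. From $3c_3=\theta c_2+2\Omega\theta$ we get $\theta=0$. But then $c_2=\Omega\neq0$.
\end{enumerate}
Each case is a contradiction.
\end{proof}

\subsection{The borderline case}
We need to know what happens when the pairing in Lemma \ref{key} is equal to 1.

\begin{lemma}\label{border}
Let $v$ be regular and $E\in M(v)$ generic. Let $y$ be positive and not free, with $y^2>0$ and $\mu_y<\mu_v$. Suppose $E$ has a subobject $I$ in $\Coh^{\mu_y}$ whose vector $z\neq v$ satisfies $z^2>0$ and $\pr{y,z}=1$. Then there is a positive isotropic $c$ such that
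\[
\mu_c=\mu_y+\rho_y\ \text{ and }\ \pr{c,v}=1,\qquad\text{or}\qquad\mu_c=\mu_y-\rho_y\ \text{ and }\ \pr{c,v}=-1 .
\]
\end{lemma}
\begin{proof}
Put $R(x)=\pr{y,x}$. For $\sigma\in\Gamma_y$, rotate $Z$ so that $Z(y)$ has phase 0. Then $\Re Z=R/\sqrt{y^2}$ along $\Gamma_y$. No rotation is needed at the top point $\sigma_0$.

\emph{Step 1: $I$ is stable along $\Gamma_y$.} By Lemma \ref{key}, every nonzero subobject of $E$ in $\Coh^{\mu_y}$ has $R\geq1$. So all $\sigma_0$-stable factors of $I$ have phases in $(0,\frac12)$, and hence have $R\geq1$. As $R(z)=1$, the object $I$ is $\sigma_0$-stable. For the same reason, it never becomes strictly semistable along $\Gamma_y$. Since $(\Im Z(z))^2\geq z^2-1/y^2>1$, continuity gives
\[
\Im Z(z)>1\quad\text{on }\Gamma_y .
\]

\emph{Step 2: $E$ is stable along $\Gamma_y$.} If not, $\Gamma_y$ meets the boundary of a largest disc. Indeed, this is clear if $\sigma_0$ lies in no disc. If $\sigma_0$ lies in the largest left disc, then $B$ is a subobject of $E$. So $R(b)\geq1$, the point $\mu_b$ is inside the interval of $y$, and $\Gamma_y$ leaves the disc.

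At such a boundary point $E$ is semistable, with $\phi(I)\le\phi(E)<\frac12$. It has two isotropic stable factors $x,x'$ with $\pr{x,x'}=1$. Both have $R\geq1$, so $|Z(x)|,|Z(x')|\geq|Z(z)|\geq\sqrt2$. By \eqref{euclid}, $\pr{x,x'}$ is $0$ or $2|Z(x)||Z(x')|$, a contradiction.

\emph{Step 3: choice of $\sigma$.} Now $\phi(I)<\phi(E)<\frac12$, so $\Im Z(v)>1$ on $\Gamma_y$. We have $\Im Z=\pr{e,\cdot}$, where $e$ runs over a branch of the hyperbola $e^2=1$ in $y^\perp$. A linear function with a positive lower bound on this branch attains its minimum there. At the minimum, $v\in P_\sigma$. Fix this $\sigma$.

\emph{Step 4: counting factors.} Work in the heart of objects with phases in $(-\frac12,\frac12]$. Nonzero subobjects of $I$ and of $E$ have $R\geq1$, so $I\to E$ is injective. Let $x_0=z$, and let $x_1,\dots,x_l$ be the vectors of the stable factors of the cokernel. Here $l\geq1$, and all phases lie in $[\phi(I),\frac12]$. So $\Im Z(x_j)>0$ for all $j$, and $\Im Z(x_j)>1$ if $R(x_j)\neq0$. Since $f(v)=0$, equation \eqref{euclid} gives
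\[
g_j:=\pr{x_j,v-x_j}\geq\Im Z(x_j)\,\Im Z(v-x_j)>0 .
\]
By Lemma \ref{form}, $\sum_{j=0}^lg_j=v^2-\sum x_j^2\le2l$. Hence $g_j=1$ for at least two indices, and so for some $j\geq1$.

For this $j$ we have $\Im Z(v-x_j)>1$, so $\Im Z(x_j)<1$. Therefore $R(x_j)=0$ and $x_j^2\le|Z(x_j)|^2<1$. Thus $x_j=\pm c$, with $c$ positive and isotropic and $\mu_c$ an endpoint of the interval of $y$. Also $\pr{x_j,v}=g_j=1$. Finally, $\Im Z(x_j)$ cannot vanish on $\Gamma_y$. So its value $r_{x_j}(\mu_c-\mu_y)$ at $\sigma_0$ is positive, which matches the signs as claimed.
\end{proof}

\subsection{Restoring the kernel}

\begin{theorem}\label{splittings}
Let $v$ be regular, and let $w$ be a splitting of rank $k$. Then $s_k(E)\le s(w)$ for generic $E\in M(v)$.
\end{theorem}
\begin{proof}
Put $u=v-w$. By Theorem \ref{steps} and its dual, we may assume that $w$ is not free for $v$, and that $u^\vee$ is not free for $v^\vee$. In particular, neither $w$ nor $-u$ is a step. So $w^2,u^2>0$ and $\pr{w,v},\pr{u,v}\geq1$. After dualizing if necessary, $\pr{w,v}\le v^2/2$. Also $\pr{w,v}\le w^2+1$.

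Proposition \ref{chern} gives a nonzero map $F\to E$, with $F\in M(w)$ and $E\in M(v)$ each generic. It suffices to prove the bound for this $E$. We are done if the map is injective, so assume it has a kernel. Then $k\geq2$.

The vector $w$ is regular. Otherwise $w=kc-(0,0,1)$, with $c$ the vector of a line bundle. Then $k\pr{c,u}+r_u=\pr{w,u}\le1$, so $\pr{c,v}=\pr{c,u}+1\le1$. By Lemma \ref{isotropic}, $w$ would be free.

Let $K$ be the first block of the kernel, and $y=v(K)$. It suffices to show that $y$ is free. Indeed, the vector $y'$ of any later block then satisfies
\[
\beta^+_{y'}\le\mu_{y'}+\rho_{y'}\le\mu_y\le\beta_v^-,
\]
so it is free too. Starting from the image of $F$ and applying Theorem \ref{steps} once for each block, we get $D(k)\geq\deg w$.

So assume that $y$ is not free, and put $I=F/K$ and $z=v(I)$. By stability of $F$, we have $\mu_{\min}(I)>\mu_w>\mu_y$. The kernel of $I\to E$ has slopes $\le\mu_y$. The same then holds for its restriction to any subsheaf of $I$.

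\emph{Step 1: the factors of $I$ can be merged into one block.} Let $I^+\subset I$ be the part with slopes $\geq\beta_w^+$, and let $I^-=I/I^+$. First merge as far as possible within $I^+$ and within $I^-$.

Suppose $I^+$ has a second block, with vector $x$. Lemma \ref{key}, applied to $x$ and the first block, gives $\beta_w^+\le\mu_x\le\beta_v^-$. Then $w$ is free, contrary to assumption.

Suppose $I^-$ has several blocks, the first with vector $x$. Remark \ref{dualkey}, applied to $F$ and the last block, gives $\mu_x\geq\beta_w^+$. This contradicts the definition of $I^-$.

Finally, suppose $I^+$ and $I^-$ are two blocks that cannot be merged, and let $x=v(I^+)$. Apply Remark \ref{dualkey} to $F\to I^-$. Either $w\preceq x$, or $c\preceq x$ for a positive isotropic $c$ with $\mu_c=\beta_w^+<\mu_x$. Lemma \ref{key}, applied to $I^+\to E$, shows that $w$, respectively $c$, is free. In the second case $\beta_w^+=\mu_c\le\beta_v^-$. So $w$ is free either way, a contradiction.

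\emph{Step 2: we have $y^2,z^2>0$ and $\pr{y,z}=1$.} Apply Lemma \ref{twoblocks} to $0\to K\to F\to I\to0$. We exclude its first two cases.
\begin{itemize}
\item If $\pr{y,z}\le0$, then $y$ is free by Lemma \ref{key}.
\item Suppose $z$ is a multiple of a positive isotropic $c$ with $\pr{c,w}=1$. Then $\beta_w^+\le\mu_c$, by the dual of Lemma \ref{isotropic}. Also $I$ is $\mu$-semistable, so Lemma \ref{key} applies to every positive isotropic vector with slope in $[\mu_y,\mu_c)$. Hence $\mu_c\le\beta_v^-$, and $w$ is free.
\item Suppose $y$ is a multiple of such a $c$. As $\mu_c<\mu_w<\mu_u$, equation \eqref{pairing} gives $\pr{c,u}\le\frac{r_c}{k}\pr{w,u}<1$. So $\pr{c,v}\le1$, and $y$ is free by Lemma \ref{isotropic}.
\end{itemize}

\emph{Step 3: conclusion.} Take $c$ as in Lemma \ref{border}. Note that $\pr{c,w}=\pr{c,z}$, and that \eqref{nested} applies to both pairs $(y,z)$ and $(w,u)$.

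Suppose $\mu_c=\mu_y-\rho_y$ and $\pr{c,v}=-1$. Then $\mu_c<\mu_z-\rho_z$, so $\pr{c,w}\le-1$. Hence $\mu_c<\mu_w-\rho_w<\mu_u-\rho_u$, and so $\pr{c,u}\le-1$. Adding gives $\pr{c,v}\le-2$, a contradiction.

Suppose $\mu_c=\mu_y+\rho_y$ and $\pr{c,v}=1$. By \eqref{nested} and $\pr{y,z}>0$, the point $\mu_c$ is inside the interval of $z$. So $\pr{c,w}\geq1$ and $\pr{c,u}\le0$. As $\mu_c<\mu_w+\rho_w<\mu_u+\rho_u$, this forces $\mu_c\le\mu_u-\rho_u$. Now use Lemma \ref{isotropic} or its dual. If $\mu_c\le\mu_v$, then $\beta_y^+\le\mu_c\le\beta_v^-$, and $y$ is free. If $\mu_c>\mu_v$, then $\beta_v^+\le\mu_c\le\beta_u^-$, and $u^\vee$ is free for $v^\vee$. Both were excluded.
\end{proof}

\section{Completing the Argument}\label{secend}

\begin{proof}[Proof of Theorem \ref{main}]
We may take $E$ generic. The invariant $s_k(E)$ is attained by a saturated subsheaf, whose vector ends a chain by Theorem \ref{lower}.

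Conversely, let $w_0,\dots,w_n$ be a chain. The inequality $s_{r_{w_j}}(E)\le s(w_j)$ holds for $j=0$, either trivially or by Theorem \ref{splittings}. It passes from each $j$ to the next by Theorem \ref{steps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Any $w$ as in the statement ends a chain, by the proof of Lemma \ref{twoblocks}. So for generic $E$, we must find such a $w$ with $s(w)=s_k(E)$. By duality, assume $k=m$. For $w$ of rank $j$, equation \eqref{pairing} reads
\begin{equation}\label{last}
\pr{w,v-w}=\frac{jr}2\big(\rho_v^2-(\mu_v-\mu_w)^2\big)+\frac{r-2j}{2j}\,w^2 .
\end{equation}

Put $\ell(j)=\min(j,r-j)$. Let $\lambda$ be the minimum of $(\mu_v\rk S-\deg S)/\ell(\rk S)$ over saturated $0\neq S\subsetneq E$. Choose a minimizer $S$ with $\ell(\rk S)$ least. Then $S$ and $E/S$ are $\mu$-stable. Otherwise, by concavity of $\ell$, a subsheaf violating stability would give a minimizer with smaller $\ell$. Lemma \ref{form} now gives $\pr{v(S),v(E/S)}\le1$. Applying \eqref{last} to whichever of the two has rank $\le r/2$, we get
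\[
\lambda^2\geq\rho_v^2-2/r\geq\rho_v^2-1/m\geq2m^2 .
\]

Let $F\subset E$ be saturated of rank $m$ and maximal degree, and put $\tau=\mu_v-\mu(F)\geq\lambda$. Suppose $\tau^2\geq\lambda^2+3/m$. Take $w$ with the rank and degree of $F$ and with $0\le w^2<2m$. Then \eqref{last} gives $\pr{w,v-w}<0$. So $v-w$ is positive, and $w$ is as required.

Otherwise $\tau-\lambda<\sqrt2/m^2$. Degrees are multiples of $\sqrt{H^2}\geq\sqrt2$, so a destabilizing subsheaf of $F$ would have slope $>\mu_v-\lambda$, which is impossible. Thus $F$ is $\mu$-semistable. If $2m=r$, the same argument applies to $G=E/F$. If $2m<r$, then
\[
\mu(G)-\mu_v=\frac{m\tau}{r-m}<\frac{(m+1)\lambda}{r-m},
\]
while every quotient of $G$ of smaller positive rank has slope at least $\mu_v+\frac{(m+1)\lambda}{r-m}$. So $G$ is $\mu$-semistable in both cases. Each of $F$ and $G$ is then one block, and by Lemma \ref{twoblocks} we may take $w=v(F)$.
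\end{proof}

\end{document}
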